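\documentclass[12pt]{article}
\usepackage[top=2.54cm, bottom=2.54cm, left=3.18cm, right=3.18cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bp}{\operatorname{bp}}

\begin{document}

\title{Weighted edge colourings of bipartite graphs with $2n-1$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the edges of a bipartite multigraph have weights in $(0,1]$, and that the edges at each vertex can be packed into $n$ bins of capacity $1$. Chung and Ross conjectured that the edges can be coloured with $2n-1$ colours so that each colour has total weight at most $1$ at each vertex. The conjecture is known for all sufficiently large $n$. We do not settle it in full, but we obtain two results with explicit ranges of $n$. First, $2n-1$ colours suffice for every $n$ if each colour may have total weight $1+\max\{1/n,\,3/2-\sqrt2\}$ at each vertex. This quantity is less than $1.086$ for $n\ge 12$. Second, the conjecture holds exactly if all weights are multiples of $1/q$, where $q\le 12$ and $n\ge q-1$. Both results also hold for list colourings.
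\end{abstract}

\section{Introduction}

K\H{o}nig's theorem states that a bipartite multigraph of maximum degree $n$ has a proper edge colouring with $n$ colours. A weighted version of this colouring problem arises in three-stage Clos networks. There the edges are connections, the weight of an edge is its bandwidth, and the colours are the middle switches. Several connections may share a link as long as their total bandwidth does not exceed its capacity.

\medskip

Let $G$ be a bipartite multigraph with weights $w\colon E(G)\to(0,1]$. Given a colouring of some of the edges, the \emph{load} of a colour at a vertex $v$ is the total weight of the edges of that colour incident with $v$. Let $\bp(G)$ be the least positive integer $n$ such that, at every vertex, the incident edges can be partitioned into $n$ sets of weight at most $1$. A colouring of $E(G)$ with all loads at most $1$ needs at least $\bp(G)$ colours. In 1991, Chung and Ross proposed the following upper bound.

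\begin{conjecture}[Chung and Ross \cite{CR}]\label{conj}
Every weighted bipartite multigraph $G$ with $\bp(G)\le n$ has an edge colouring with $2n-1$ colours in which all loads are at most $1$.
\end{conjecture}

The method of Melen and Turner \cite{MT} proves the conjecture when no weight exceeds $1/2$. Lin, Du, Hu, and Xue \cite{LDHX} proved it under a divisibility condition on the weights. Ngo and Vu \cite{NV} proved it for $n=2$, and showed that $\lceil 5n/4\rceil$ colours may be needed.

For arbitrary weights, Du, Gao, Hwang, and Kim \cite{DGHK} showed that $41n/16+O(1)$ colours suffice. The leading constant was lowered by Correa and Goemans \cite{CG}, then to $2.25$ by Feige and Singh \cite{FS}, and to $2.2223$ by Khan and Singh \cite{KS}. Recently, Gajjala and Khan \cite{GK} obtained the bound $(5/3+o(1))n$. This establishes Conjecture~\ref{conj} for all sufficiently large $n$, so the remaining question concerns bounded $n$.

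\medskip

We have not been able to prove Conjecture~\ref{conj} for all $n$. Instead, we keep the conjectured number of colours and bound the amount by which a load can exceed $1$.

\begin{theorem}\label{main}
Let $G$ be a weighted bipartite multigraph with $\bp(G)\le n$, and let $\varepsilon>0$. Suppose that every edge weight $t<1/2$ satisfies
\begin{equation}\label{cond1}
t(1-4t+2\varepsilon)\le\varepsilon
\end{equation}
and
\begin{equation}\label{cond2}
\max\{t,4t^2\}\le n\varepsilon .
\end{equation}
If every edge has a list of $2n-1$ colours, then the edges can be coloured from their lists so that every load is strictly less than $1+\varepsilon$.
\end{theorem}

The first consequence places no restriction on the weights.

\begin{corollary}\label{cor1}
Every weighted bipartite multigraph $G$ with $\bp(G)\le n$ has an edge colouring with $2n-1$ colours in which every load is less than
\[
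1+\max\Big\{\frac1n,\ \frac32-\sqrt2\Big\}.
\]
For $n\ge12$, this bound equals $5/2-\sqrt2<1.086$.
\end{corollary}

\begin{proof}
Put $\varepsilon_0=3/2-\sqrt2$ and $\varepsilon=\max\{1/n,\varepsilon_0\}$. For every real $t$,
\[
t(1-4t+2\varepsilon_0)\le\frac{(1+2\varepsilon_0)^2}{16}=\varepsilon_0 .
\]
Condition \eqref{cond1} is equivalent to $t(1-4t)\le\varepsilon(1-2t)$. For $t<1/2$, it therefore remains true when $\varepsilon_0$ is increased to $\varepsilon$. Condition \eqref{cond2} holds because $n\varepsilon\ge1$.
\end{proof}

The second consequence concerns links that are divided into $q$ equal channels, with each connection using a whole number of channels. Here the strict inequality in Theorem~\ref{main} removes the overload.

\begin{corollary}\label{cor2}
Let $q\le12$ be a positive integer. Conjecture~\ref{conj} holds whenever $n\ge q-1$ and all weights are integer multiples of $1/q$.
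\end{corollary}

\begin{proof}
Take $\varepsilon=1/q$, and let $t=j/q<1/2$ be an edge weight. Condition \eqref{cond1} becomes $q(j-1)\le j(4j-2)$. This holds because $q\le12$ and
\[
j(4j-2)-12(j-1)=2(2j-3)(j-2)\ge0
\]
for every integer $j$. Moreover, $\max\{t,4t^2\}\le 2t\le(q-1)/q\le n\varepsilon$. Thus Theorem~\ref{main} applies. A load that is a multiple of $1/q$ and less than $1+1/q$ is at most $1$.
\end{proof}

Section 2 contains the two tools that we need, and Section 3 proves Theorem~\ref{main}. In Section 4, we discuss what separates the theorem from the conjecture.

\medskip

We end this section with some notation. All graphs are finite and may have parallel edges. We write $E(v)$ for the set of edges incident with $v$. For $H\subseteq E(G)$, let $d_H(v)=|H\cap E(v)|$. For a function $y$ on edges and an edge set $A$, let $y(A)=\sum_{f\in A}y(f)$. An edge is \emph{heavy} if its weight exceeds $1/2$, and \emph{light} otherwise.

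We fix a linear order $\prec$ on $E(G)$ in which the weights are nonincreasing. The words \emph{first} and \emph{last} refer to this order. For $e\in E(v)$, put
\[
E(v,e)=\{f\in E(v): f\preceq e\}.
\]

\section{Lemmas}

The first tool is the list version of K\H{o}nig's theorem. When all lists are equal, K\H{o}nig's theorem itself is enough for our proof.

\begin{lemma}[Galvin \cite{Galvin}]\label{galvin}
Let $J$ be a bipartite multigraph of maximum degree at most $K$. If every edge has a list of $K$ colours, then $J$ has a proper edge colouring from these lists.
\end{lemma}

The second tool selects a set of edges while controlling all initial segments at all vertices. It is a standard consequence of the integrality of network flows, in the manner of Knuth's two-way rounding \cite{Knuth}. We include the proof.

\begin{lemma}\label{round}
Let $G$ be a bipartite multigraph and let $x\colon E(G)\to[0,1]$. There is a set $H\subseteq E(G)$ that contains every edge $f$ with $x(f)=1$ and satisfies
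\[
\big\lfloor x(E(v,e))\big\rfloor\le|H\cap E(v,e)|\le\big\lceil x(E(v,e))\big\rceil
\]
for every vertex $v$ and every $e\in E(v)$.
\end{lemma}

\begin{proof}
We construct a network with a source and a sink, together with a flow. For a vertex $v$ with edges $f_1\prec\cdots\prec f_d$, introduce nodes $v_1,\ldots,v_d$.

If $v$ is on the left side of $G$, add a directed path from the source through $v_d,\ldots,v_1$. Let the arc entering $v_i$ carry $x(E(v,f_i))$. If $v$ is on the right side, add a directed path through $v_1,\ldots,v_d$ to the sink. Let the arc leaving $v_i$ carry $x(E(v,f_i))$. Finally, if $f$ is the $i$th edge at its left end $u$ and the $j$th edge at its right end $v$, add an arc from $u_i$ to $v_j$ carrying $x(f)$.

Flow is conserved at every node other than the source and the sink. By the integrality theorem for flows with lower and upper bounds, there is an integer flow in which the value on each arc is rounded up or down. Let $H$ consist of the edges whose arcs carry $1$ in this flow. By conservation, the path arc associated with $E(v,e)$ carries $|H\cap E(v,e)|$, and the lemma follows.
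\end{proof}

\section{Proof of Theorem \ref{main}}

We first colour a subgraph of small maximum degree, and then colour the other edges greedily in order of decreasing weight. This scheme is due to Feige and Singh \cite{FS}, as is the observation that edges already spread over many colours limit the number of nearly full colours. Khan and Singh \cite{KS} refined the analysis by using the bin packings at the vertices. Gajjala and Khan \cite{GK} use rounding to select a fixed fraction of certain weight ranges for separate colouring.

Our subgraph is obtained by rounding the vector $\min\{1,2w(f)\}$ on all initial segments at once. As a result, the count of nearly full colours can be made at both ends of every remaining edge.

For each vertex $v$, fix a partition of $E(v)$ into $n$ possibly empty sets of weight at most $1$. We call them the \emph{bins} at $v$. The proof has six steps.

\medskip

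{\bf Step 1. Selecting the set $H$.}

Put $x(f)=\min\{1,2w(f)\}$, and let $H$ be given by Lemma~\ref{round}. Then $H$ contains every edge of weight at least $1/2$. Since $x(E(v))\le2w(E(v))\le2n$, we have $d_H(v)\le2n$ for every $v$.

If $d_H(v)=2n$, let $f_v$ be the last edge of $H\cap E(v)$. We claim that
\begin{equation}\label{fit}
w(f_v)+w(g)\le1\qquad\text{for all } g\in(H\cap E(v))\setminus\{f_v\}.
\end{equation}
Suppose that this fails for $g$. Every edge of $E(v,f_v)$ has weight at least $w(f_v)$, so no other edge of $E(v,f_v)$ lies in the bin of $g$. This bin contributes at most $1$ to $x(E(v,f_v))$, and every other bin contributes at most $2$. Hence $x(E(v,f_v))\le2n-1$. Lemma~\ref{round} now gives $|H\cap E(v,f_v)|\le2n-1$, a contradiction.

\medskip

{\bf Step 2. Colouring $H$.}

For each vertex $v$, let $R_v$ consist of the first $\min\{d_H(v),2n-1\}$ edges of $H\cap E(v)$. There are at most $n$ heavy edges at $v$, so $R_v$ contains all of them.

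Whenever $d_H(v)=2n$, detach $f_v$ from $v$ and attach it to a new vertex on the same side. This turns $H$ into a bipartite multigraph of maximum degree at most $2n-1$. Colour it by Lemma~\ref{galvin}, and transfer the colouring back to $G$.

The edges of $R_v$ now have distinct colours. Thus each colour appears at $v$ on at most one edge of $R_v$, and possibly also on $f_v$. By \eqref{fit}, every load is at most $1$.

\medskip

{\bf Step 3. Extending the colouring.}

We colour the edges outside $H$ in the order $\prec$, keeping all loads below $1+\varepsilon$. Let $e$ be the next edge, and put
\[
t=w(e)<\frac12\qquad\text{and}\qquad\theta=1+\varepsilon-t .
\]
Call a colour \emph{blocked} at a vertex if its current load there is at least $\theta$. We may give $e$ any colour that is blocked at neither end. Since the list of $e$ has $2n-1$ colours, it suffices to prove that at most $n-1$ colours are blocked at each end.

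Suppose, for a contradiction, that $S$ is a set of $n$ colours blocked at an end $v$ of $e$. Put
\[
F=E(v,e),\qquad N=|R_v\cap F|,\qquad k=2n-1-N\ge0 .
\]
All heavy edges at $v$ belong to $F$, and all edges of $F\setminus\{e\}$ are coloured. Every coloured edge at $v$ outside $F$ has weight at most $t$, and it either belongs to $R_v$ or equals $f_v$. Define
\[
\varphi=\begin{cases}
w(f_v)&\text{if } d_H(v)=2n \text{ and } e\prec f_v,\\
0&\text{otherwise.}
\end{cases}
\]

\medskip

{\bf Step 4. A lower bound on the weight of $F$.}

Call a function $y\colon F\to[t,\infty)$ \emph{admissible} if every colour in $S$ still has load at least $\theta$ at $v$ after $w$ is replaced by $y$ on $F$. In particular, $w$ is admissible. We claim that every admissible $y$ satisfies
\begin{equation}\label{lower}
y(F)+\varphi\ge n(1+\varepsilon)-kt .
\end{equation}

Let $j$ be the number of edges of $R_v\setminus F$ whose colours lie in $S$. The edges of $F$ with colours in $S$ have total $y$-weight at least $n\theta-jt-\varphi$. The colours on $R_v$ are distinct, so at most $n-j$ edges of $R_v\cap F$ have colours in $S$. Hence at least $N-n+j$ edges of $R_v\cap F$ have colours outside $S$. Each of these has $y$-weight at least $t$, and so does the uncoloured edge $e$. Therefore
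\[
y(F)\ge n\theta-jt-\varphi+(N-n+j+1)t=n(1+\varepsilon)-kt-\varphi ,
\]
which proves \eqref{lower}.

Since $w(F)+\varphi\le w(E(v))\le n$, taking $y=w$ in \eqref{lower} shows that $k\ge1$. Thus $N<2n-1$, and consequently $R_v\cap F=H\cap F$. Lemma~\ref{round} gives $N>x(F)-1$. We conclude that
\begin{equation}\label{kbound}
1\le k<2n-x(F).
\end{equation}

\medskip

{\bf Step 5. The case $\varphi=0$.}

Put $c=\max\{t,\theta-t\}$. For $f\in F$, define
\[
y(f)=\begin{cases}
w(f)&\text{if $f$ is light},\\
\theta&\text{if $f$ is heavy and } w(f)\ge\theta,\\
\min\{w(f),c\}&\text{if $f$ is heavy and } w(f)<\theta.
\end{cases}
\]

We first check that $y$ is admissible. All its values are at least $t$. The load of a colour in $S$ can change only if that colour appears on a heavy edge $f$ at $v$ with $y(f)<w(f)$, and there is at most one such edge of each colour. If $y(f)=\theta$, the load remains at least $\theta$. Otherwise $w(f)<\theta$ and $y(f)=c$. As the colour is blocked, it appears on a second edge $g$ at $v$. Since $\varphi=0$, every coloured edge at $v$ outside $F$ lies in $R_v$, and so its colour differs from that of $f\in R_v$. Hence $g\in F$, and $y(f)+y(g)\ge c+t\ge\theta$. Thus $y$ is admissible.

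Next, let $B$ be the intersection of $F$ with a bin at $v$. We claim that
\begin{equation}\label{bin}
y(B)+\big(2-x(B)\big)t\le1+\varepsilon .
\end{equation}
Denote the left side by $Q$.

If $B$ has no heavy edge, then $x(B)=2w(B)$, and
\[
Q=1-\big(1-w(B)\big)(1-2t)\le1 .
\]

If $B$ has a heavy edge $f$ with $w(f)\ge\theta$, then $w(f)+t>1$. Hence $B=\{f\}$, and $Q=\theta+t=1+\varepsilon$.

It remains to consider a set $B$ with a heavy edge $f$ such that $w(f)<\theta$. The other edges of $B$ are light. Let $p$ be their total weight. Then $w(f)\le1-p$ and $x(B)=1+2p$, so
\[
Q\le\min\{1-p,c\}+p+(1-2p)t .
\]
If $c=t$, this gives $Q\le2t+p(1-2t)\le1$. Otherwise $c=1-p_0$, where $p_0=2t-\varepsilon$. For $p\ge p_0$, we have
\[
Q\le1+(1-2p)t\le1+(1-2p_0)t .
\]
For $p\le p_0$, we have
\[
Q\le1-p_0+t+p(1-2t)\le1+(1-2p_0)t .
\]
By \eqref{cond1}, $(1-2p_0)t=t(1-4t+2\varepsilon)\le\varepsilon$. This proves \eqref{bin}.

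Summing \eqref{bin} over the $n$ bins and using \eqref{kbound}, we obtain
\[
y(F)\le n(1+\varepsilon)-\big(2n-x(F)\big)t<n(1+\varepsilon)-kt .
\]
This contradicts \eqref{lower}.

\medskip

{\bf Step 6. The case $\varphi>0$.}

Now $d_H(v)=2n$, so Lemma~\ref{round} gives $x(E(v))>2n-1$. Every edge at $v$ outside $F$ satisfies $x(f)=2w(f)$. Therefore
\[
2w(F)-x(F)=2w(E(v))-x(E(v))<1 .
\]
Put $D=n-w(F)$. By \eqref{kbound},
\begin{equation}\label{kD}
k<2n-x(F)<2D+1 .
\end{equation}

The set $H$ has $2n-N=k+1\ge2$ edges in $E(v)\setminus F$. Each has weight at least $\varphi$, because $f_v$ is the last of them. Hence $D\ge2\varphi$. Applying \eqref{lower} with $y=w$, and then \eqref{kD}, we get
\[
n\varepsilon\le kt-D+\varphi<t-D(1-2t)+\varphi\le t+\varphi(4t-1).
\]
If $t\le1/4$, the last expression is at most $t$. If $t>1/4$, it is at most $4t^2$, since $\varphi\le t$. Both possibilities contradict \eqref{cond2}.

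Thus at most $n-1$ colours are blocked at each end of $e$, and the colouring extends to all of $E(G)$. This completes the proof of Theorem~\ref{main}. \qed

\section{Concluding remarks}

For given $n$ and rational input, the proof yields a deterministic polynomial time algorithm. It consists of one flow computation, one bipartite edge colouring and a greedy pass. The bins are used only in the analysis, so no bin packing problem has to be solved.

The two hypotheses of Theorem~\ref{main} correspond to two different obstacles to proving Conjecture~\ref{conj} in this way. Condition \eqref{cond2} is used only in Step 6. It pays for the fact that $H$ may have $2n$ edges at a vertex, so that two of them may share a colour. It is the source of the term $1/n$ in Corollary~\ref{cor1} and of the restriction $n\ge q-1$ in Corollary~\ref{cor2}.

Condition \eqref{cond1} is used only in Step 5, for bins that contain a heavy edge. It holds automatically when $t\le\varepsilon$ or $1/4\le t<1/2$. Hence Corollary~\ref{cor2} extends to every $q$, provided that no weight lies strictly between $1/q$ and $1/4$. On the other hand, take $\varepsilon=3/2-\sqrt2$ and $t=(2-\sqrt2)/4$. Then equality holds in \eqref{bin} for a bin with two edges of weights $(3-\sqrt2)/2$ and $(\sqrt2-1)/2$. So this estimate cannot give a smaller constant for arbitrary weights.

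Step 3 uses an arbitrary colour that is blocked at neither end. We do not know whether a more careful choice of colours, or of the set $H$, can remove the overload for every $n$.

\begin{thebibliography}{99}

\bibitem{CR} S.-P. Chung and K. W. Ross, On nonblocking multirate interconnection networks, \emph{SIAM J. Comput.} 20 (1991), 726--736.

\bibitem{CG} J. R. Correa and M. X. Goemans, Improved bounds on nonblocking 3-stage Clos networks, \emph{SIAM J. Comput.} 37 (2007), 870--894.

\bibitem{DGHK} D.-Z. Du, B. Gao, F. K. Hwang, and J. H. Kim, On multirate rearrangeable Clos networks, \emph{SIAM J. Comput.} 28 (1998).

\bibitem{FS} U. Feige and M. Singh, Edge coloring and decompositions of weighted graphs, in \emph{Proc. ESA 2008}, 405--416.

\bibitem{GK} R. Gajjala and A. Khan, Asymptotically optimal weighted edge colorings via local bin packing, arXiv:2611.03190 (2026).

\bibitem{Galvin} F. Galvin, The list chromatic index of a bipartite multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

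\bibitem{KS} A. Khan and M. Singh, On weighted bipartite edge coloring, in \emph{Proc. FSTTCS 2015}, 136--150.

\bibitem{Knuth} D. E. Knuth, Two-way rounding, \emph{SIAM J. Discrete Math.} 8 (1995), 281--290.

\bibitem{LDHX} G.-H. Lin, D.-Z. Du, X.-D. Hu, and G. Xue, On rearrangeability of multirate Clos networks, \emph{SIAM J. Comput.} 28 (1999), 1225--1231.

\bibitem{MT} R. Melen and J. S. Turner, Nonblocking multirate networks, \emph{SIAM J. Comput.} 18 (1989), 301--313.

\bibitem{NV} H. Q. Ngo and V. H. Vu, Multirate rearrangeable Clos networks and a generalized edge-coloring problem on bipartite graphs, \emph{SIAM J. Comput.} 32 (2003), 1040--1049.

\end{thebibliography}

\end{document}
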